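\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Counting accessible hyperbolic components of the tricorn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

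\begin{document}

\begin{abstract}
Inou and Kawahira proved that infinitely many odd period hyperbolic components of the tricorn can be reached by a path from its complement. We determine the order of magnitude of their number. Among the roughly $2^{p-1}$ components of large odd period $p$, the number of accessible ones is comparable to $2^p/p$. Thus there are exponentially many accessible components, and yet almost every component of odd period is inaccessible.
\end{abstract}

\maketitle

\section{Introduction}

Let $K_c$ be the set of points with bounded orbit under $f_c(z)=\bar z^2+c$. The \emph{tricorn}
\[
  \cM^*=\{c\in\C \mid K_c \text{ is connected}\}
\]
is the anti-holomorphic counterpart of the Mandelbrot set. It was first studied in \cite{CHRS}, and Milnor \cite{Mil92} met it in the parameter space of real cubic polynomials. It is connected and full \cite{Nak}, and it is invariant under multiplication by $\omega=e^{2\pi i/3}$.

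The analogy with the Mandelbrot set breaks down at hyperbolic components of odd period. Such a component $\cH$ is bounded by three arcs of parabolic parameters, on which other parts of $\cM^*$ accumulate. A point of $\partial\cH$ is \emph{accessible} if it is the endpoint of a path in $\C\setminus\cM^*$, and $\cH$ is \emph{accessible} if it has such a point. This is certainly the case when $\partial \cH$ contains an \emph{undecorated} arc, that is, an arc near which $\cM^*$ coincides with $\overline{\cH}$.

Hubbard and Schleicher \cite{HS} asked whether infinitely many parabolic arcs have undecorated subarcs. Inou and Mukherjee \cite{IM} found such subarcs in periods one and three. They also reported numerical evidence that there are none in high periods away from the real line. Inou and Kawahira \cite{IK} answered the question affirmatively. Their examples form a sequence converging to $-2$, with one component in each large odd period.

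In the opposite direction, \cite{IK} displays a component of period nine that looks inaccessible, and Lodge and Mukherjee \cite{LM} found invisible tricorn components in a family of Newton maps. We know of no earlier proof that the tricorn itself has an inaccessible component.

The number of components of odd period $p$ is asymptotic to $2^{p-1}$ \cite{MNS}. Let $N_{\rm acc}(p)$ be the number of accessible ones, and let $N_{\rm und}(p)$ be the number of those with an undecorated arc.

\begin{thm}\label{thm:main}
There is a constant $C>1$ such that for all sufficiently large odd $p$,
\[
  C^{-1}\frac{2^p}{p}\le N_{\rm und}(p)\le N_{\rm acc}(p)\le C\,\frac{2^p}{p}.
\]
In particular, all but a proportion $O(1/p)$ of the hyperbolic components of odd period $p$ are inaccessible.
\end{thm}

The upper bound is the case $K=0$ of the next statement. It says that most accessible components lie within distance about $p^{-2}$ of the three tips of the tricorn.

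\begin{thm}\label{thm:tips}
There is $C>1$ such that for all large odd $p$ and all $K\ge0$, at most
\[
  C\,2^p\left(p^{-1}e^{-K/C}+p^{-3}\right)
\]
components of period $p$ have an accessible point at distance at least $K^2/p^2$ from $\{-2,-2\omega,-2\omega^2\}$.
\end{thm}

Our constants are not explicit, so we do not decide any particular small period. We also do not determine whether $p\,2^{-p}N_{\rm acc}(p)$ converges.

The factor $1/p$ arises as follows. For a typical component, accessibility forces a dynamical ray landing next to the critical value to turn through only a bounded angle. When $|c+2|\asymp4^{-n}$, the critical orbit passes within about $2^{-n}$ of the critical point once in about $2^n$ steps, and each such passage can turn the ray by a right angle. So a component of period $p$ has a good chance of being accessible only if $2^n\gtrsim p$. A proportion of about $1/p$ of all components satisfy this.

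Two ingredients come from \cite{IK}. One is the sufficient condition for accessibility (Theorem~\ref{thm:IK}). The other is the observation that an error in angle is multiplied only by the logarithm of the size of the domain of a renormalization (Lemma~\ref{lem:arg}). Lemma~\ref{lem:limit angle} adapts the orbit portrait arguments of \cite{Mil00}. The count of inverse branches in Section~\ref{sec:proof} follows an idea of \cite{Lyu}, and the use of random external angles is in the spirit of \cite{Smi}.

Section~\ref{sec:prelim} collects known facts. In Section~\ref{sec:necessary} we prove a necessary condition for accessibility in terms of Fatou coordinates. Section~\ref{sec:scaling} turns it into a bound on the twist of a ray. Section~\ref{sec:puzzle} constructs puzzle pieces with uniform geometry, and Section~\ref{sec:cheb} compares B\"ottcher coordinates near $c=-2$ with the explicit one at $-2$. In Section~\ref{sec:twist} we find many rays with large twist. The two theorems are proved in Section~\ref{sec:proof}.

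\section{Preliminaries}\label{sec:prelim}

We write $f=f_c$ when $c$ is understood. The letter $C$ denotes positive constants which may change from line to line. From Section~\ref{sec:scaling} on, these constants, and those implicit in $O(\cdot)$ and $\asymp$, do not depend on the parameter or the period.

\subsection{External rays}

Let $\phi_c$ be the B\"ottcher coordinate, $\psi_c$ its inverse and $G_c$ the Green function. Thus $f_c(\psi_c(w))=\psi_c(\bar w^2)$. The \emph{ray} $t\in\R/\Z$ consists of the points $\psi_c(e^{s+2\pi it})$, and $s$ is called the \emph{potential}. The map $f$ acts on angles by $\mu(t)=-2t$. We put $t_j=\mu^j(t)$, and write $\|t\|$ for the distance from $t$ to $0$.

By \cite{Nak}, $\Phi(c)=\phi_c(c)$ is a diffeomorphism from $\C\setminus\cM^*$ onto $\C\setminus\overline\D$. We write $2\pi\theta(c)$ for its argument. We use two standard facts (see \cite{DH,Mil00,Muk}).

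\emph{Stability.} Suppose a ray lands at a point which is eventually repelling periodic and not precritical. Then its closure moves continuously under perturbation of $c$, and two such rays that land together continue to do so. The continuity is uniform over a compact invariant set of angles whose rays land in a hyperbolic set.

\emph{Itineraries.} For $c\notin\cM^*$, the two angles in $\mu^{-1}(\theta(c))$ cut the circle into two halves, and the points of $K_c$ correspond bijectively to sequences of halves. If the orbit of $t$ avoids the cutting angles, then the ray $t$ lands at the point given by its itinerary.

For $c\in\cM^*$, let $T_c=\arg\psi_c'$ be the harmonic branch vanishing at infinity. The \emph{twist} of a subarc of a ray is the oscillation of its tangent direction, which is the oscillation of $T_c$ along the corresponding radial segment. By Koebe's distortion theorem,
\begin{equation}\label{eq:bloch}
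  |\nabla T_c(w)|\le \frac{C}{|w|-1},\qquad |T_c(w)|\le C\quad\text{for }|w|\ge e^{1/4}.
\end{equation}

The \emph{$k$-th digit} of $t$ records which of $[0,\frac12)$ and $[\frac12,1)$ contains $t_{k-1}$. Under Lebesgue measure the digits are independent and fair, and $\mu$ shifts them. Apart from endpoints, the first $k$ digits specify a dyadic interval of generation $k$, that is, of length $2^{-k}$.

\subsection{Parabolic arcs}

The following is proved in \cite{NS,MNS}; see also \cite[\S2]{IM} and \cite[\S3]{Muk}.

\begin{thm}\label{thm:arcs}
Let $\cH$ be a hyperbolic component of odd period $p\ge3$.
\begin{enumerate}
\item $\partial\cH$ is a Jordan curve formed by three parabolic arcs and three cusps. The cusps are interior points of $\cM^*$. Each arc is parametrized real-analytically by the critical Ecalle height $h\in\R$. All maps on the three arcs have the same rational lamination.
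\item For $c$ on an arc, let $U_0\ni c$ be a Fatou component and let $U_j=f^j(U_0)$, so that $0\in U_{p-1}$. Then $f^p$ has three fixed points on $\partial U_0$. One is a parabolic point $x$ with one petal, and two are repelling. Exactly four rays land at these points.

Two of the rays have period $p$ and land alone; their angles are the \emph{co-root angles} of $\cH$. The other two, $\theta^-<\theta^+$, are exchanged by $\mu^p$ and land together. They cut off $U_0$ on the side of the arc $(\theta^-,\theta^+)$. They also land together for every $c'\notin\cM^*$ with $\theta(c')\in(\theta^-,\theta^+)$.
\item The set $\Theta$ of angles landing at $x$ is $\{\theta^-,\theta^+\}$ on one arc, the \emph{root arc}. It is a single co-root angle on each of the other two, the \emph{co-root arcs}.
\item Every angle of exact period $p$ is a co-root angle of exactly one component of period $p$, and its parameter ray accumulates on the corresponding co-root arc.
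\end{enumerate}
\end{thm}

The three parabolic arcs of period one are rotations of each other. They too are parametrized real-analytically by height, and $c=1/4$ has height zero. For a parabolic parameter the Julia set is locally connected, so $\psi_c$ extends continuously to the unit circle.

\subsection{Fatou coordinates}

Let $c$ lie on a parabolic arc. Put $F=f^{2p}$ and $\sigma(\zeta)=\bar\zeta+\frac12$. The inverse of the repelling Fatou coordinate at $x$ extends to an entire function $\Psi=\Psi_c$ with
\[
  \Psi\circ\sigma=f^p\circ\Psi .
\]
It is unique up to a real translation of $\zeta$ \cite[\S2]{HS}. It is injective on a left half plane, and its singular values lie in $\bigcup_j\overline{U_j}$.

Let $\HH=\{\re v>0\}$ and $\vartheta\in\Theta$. For small $v\in\overline\HH\setminus\{0\}$, the point $\psi_c(e^{v+2\pi i\vartheta})$ lies in the repelling petal. Hence there is a conformal map $\varphi=\varphi_c$ on $\HH$, continuous on $\overline\HH\setminus\{0\}$, with
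\begin{equation}\label{eq:lift}
  \Psi(\varphi(v))=\psi_c(e^{v+2\pi i\vartheta}),\qquad \varphi(4^pv)=\varphi(v)+1 .
\end{equation}
The domain $A=\varphi(\HH)$ projects to a bounded essential annulus in $\C/\Z$. Its upper and lower boundaries are $\varphi(i\R_+)$ and $\varphi(i\R_-)$.

Points outside $K_c$ near $x$ have angles near $\Theta$. Therefore
\begin{equation}\label{eq:A}
  \Psi^{-1}(\C\setminus K_c)=A\cup\sigma(A),
\end{equation}
and $A=\sigma(A)$ on a co-root arc. On the root arc, the far left part of the region between the two lifted rays is mapped injectively into the sector at $x$ which does not contain $U_0$.

We need parabolic implosion in the following form (\cite[\S4]{HS} and \cite[\S2]{IM}, based on \cite{Shi}).

\begin{thm}\label{thm:implosion}
Let $\cC$ be a compact subarc of a parabolic arc of $\cH$. There are a neighborhood $\cU$ of $\cC$, an integer $j_0$ and a continuous function $\zeta:\cU\setminus\overline\cH\to\C$ with the following properties. For $c\in\cU\setminus\overline\cH$, the parabolic cycle has become a cycle of period $2p$. There is a holomorphic map $\Psi_c$ on $\{\re\xi>\re\zeta(c)+j_0\}$, depending continuously on $c$, such that
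\[
  \Psi_c(\xi+1)=F(\Psi_c(\xi)),\qquad \Psi_c(\zeta(c)+j)=F^j(c)\quad(j>j_0).
\]
If $c$ tends to a point $c'\in\cC$ of height $h'$, then $\Psi_c\to\Psi_{c'}$ locally uniformly, $\re\zeta(c)\to-\infty$ and $\im\zeta(c)\to h'$.
\end{thm}

\begin{thm}[Inou--Kawahira {\cite[Theorem~2.8]{IK}}]\label{thm:IK}
Let $c$ have height $h$ on a parabolic arc. If $\Psi_c$ maps some strip $\{|\im\zeta-h|<y\}$, $y>0$, into $\C\setminus K_c$, then $c$ lies on an undecorated subarc.
\end{thm}

\section{A necessary condition for accessibility}\label{sec:necessary}

We prove a partial converse of Theorem~\ref{thm:IK}. It uses a combinatorial hypothesis, which Lemma~\ref{lem:good} verifies where we need it.

\begin{defn}
A component $\cH$ of odd period $p\ge3$ is \emph{separated} if the following holds for $c$ on its parabolic arcs. Each ray that does not land on $\partial U_0$ is separated from $U_0$ by two other rays that land together at an eventually repelling periodic point.
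\end{defn}

\begin{thm}\label{thm:necessary}
Let $\cH$ be separated, and let $c_0\in\partial\cH$ be an accessible point of height $h$. Then for some $\vartheta\in\Theta$, the map $\varphi_{c_0}$ satisfies $\im\varphi_{c_0}\ge h$ on $i\R_+$ and $\im\varphi_{c_0}\le h$ on $i\R_-$.
\end{thm}

For the rest of this section $\cH$ is separated, and we work on the arc containing $c_0$.

\begin{lem}\label{lem:limit angle}
If parameters $c_k\notin\cM^*$ converge to a point $c'$ of the arc and $\theta(c_k)\to\theta_\infty$, then $\theta_\infty\in\Theta$.
\end{lem}

\begin{proof}
The separating pairs of rays are stable, so the ray $\theta_\infty$ of $f_{c'}$ lands on $\partial U_0$. Hence $\theta_\infty\in[\theta^-,\theta^+]$, and it suffices to prove that $\theta_\infty$ lies in $\hat\Theta=\bigcup_j\mu^j(\Theta)$. After moving $c_k$ slightly, we may assume that $\theta(c_k)$ has a dense orbit.

Let $O_k$ be the cycle of period $2p$ given by Theorem~\ref{thm:implosion}. Let $X_k$ be the set of angles whose itinerary, with respect to the closed half circles, is that of a point of $O_k$. This set is compact and nonempty, $\mu(X_k)=X_k$, and it is not the whole circle. So it avoids the cutting angles, and its rays land on $O_k$.

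Put $d_k=\dist(X_k,\hat\Theta)$. For $f_{c'}$, the angles whose orbits keep a fixed distance from $\hat\Theta$ land in a hyperbolic set away from the parabolic cycle. Since $O_k$ tends to the parabolic cycle, stability gives $d_k\to0$.

Suppose $d_k=0$ for infinitely many $k$. A ray of period $p$ cannot land on $O_k$, so we are on the root arc. The rays $\theta^\pm$ then land at distinct points of $O_k$, so $\theta(c_k)\notin(\theta^-,\theta^+)$. Hence $\theta_\infty\in\{\theta^-,\theta^+\}$.

Otherwise, choose $t\in X_k$ and $\vartheta\in\hat\Theta$ with $\|t-\vartheta\|=d_k>0$. Choose preimages $t'\in X_k$ of $t$ and $\vartheta'\in\hat\Theta$ of $\vartheta$. By minimality of $d_k$, the angle $t'$ is within $d_k/2$ of $\vartheta'+\frac12$, and not of $\vartheta'$. On the other hand, $\mu^{2p}(t')=\mu^{2p-1}(t)$ is within $4^pd_k$ of $\vartheta'$.

The rays $t'$ and $\mu^{2p}(t')$ land at the same point, so these nearly antipodal angles lie in the same half circle. Thus the cutting angles are close to $\vartheta'$ and $\vartheta'+\frac12$, and $\|\theta(c_k)-\vartheta\|\to0$.
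\end{proof}

Choose $h_1>|h|$ so large that the points of heights $\pm h_1$ are interior to $\cM^*$. Let $\cC$ be the subarc between them.

\begin{lem}\label{lem:ends}
At both endpoints of $\cC$ we have $A\subset\{|\im\zeta|<h_1\}$.
\end{lem}

\begin{proof}
Let $c'$ be an endpoint and $h'=\pm h_1$ its height. Given $\zeta_0$ with $\im\zeta_0=h'$, Theorem~\ref{thm:implosion} provides parameters $c\to c'$ and integers $N$ with $\zeta(c)+N\to\zeta_0$. These parameters lie in $\cM^*$, so $\Psi_{c'}(\zeta_0)\in K_{c'}$. Hence $A\cup\sigma(A)$ avoids both lines $\im\zeta=\pm h_1$.

If $A$ were not between the lines, then $A$ and $\sigma(A)$ would lie on opposite sides of the strip, and we would be on the root arc. By \eqref{eq:A}, the open strip would be mapped into an $F$-invariant Fatou component with $x$ on its boundary, hence into $U_0$. But its far left part is mapped into the sector not containing $U_0$.
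\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
Let $\gamma$ be a path in $\C\setminus\cM^*$ ending at $c_0$. By Lemma~\ref{lem:limit angle} and connectedness, $\Phi$ converges along $\gamma$ to $e^{2\pi i\vartheta}$ for some $\vartheta\in\Theta$.

Call a crosscut $\Xi$ of $\HH$ from $i\R_+$ to $i\R_-$ \emph{admissible} if its two ends are horizontal segments corresponding to rational angles which never map into $\Theta$. We claim that
\begin{equation}\label{eq:claim}
  \im\varphi_{c_0}=h\ \text{ somewhere on the closure of every admissible }\Xi .
\end{equation}

The claim implies the theorem. Suppose a point of the upper boundary of $A$ has height less than $h$. The downward vertical half line from it contains a crosscut of $A$ from the upper to the lower boundary. Its preimage under $\varphi_{c_0}$ can be approximated by an admissible crosscut, contradicting \eqref{eq:claim}. The lower boundary is treated in the same way.

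To prove the claim, we may replace $\Xi$ by $4^{-pi}\Xi$ and assume that it is very small. Let $X$ be the union of $\overline\Xi$ and a small rectangle $\{a'\le\re v\le a,\ |\im v|\le a\}$, with $0<a'<4^{-p}a$, which contains all of $\Xi$ except parts of its horizontal ends. By stability, \eqref{eq:lift} defines $\varphi_c$ on $X$ for all $c$ near $\cC$, continuously in $(c,v)$.

\emph{Step 1: solving an equation.} Let $Q\subset\cU\setminus\cH$ be a thin closed topological rectangle which meets $\overline\cH$ exactly in the side $\cC$. We take it so thin that its two short sides lie in $\cM^*$. For $v\in\Xi$ and large $N$, put
\[
  \Delta_v(c)=\zeta(c)+N-\varphi_c(v),\qquad c\in Q\setminus\cC .
\]
At a zero of $\Delta_v$, the point $F^N(c)$ has potential $\re v>0$. So there is no zero on the short sides. Moreover $\re\Delta_v\to-\infty$ at $\cC$, and $\re\Delta_v>0$ on the opposite side, both uniformly in $v$. Hence the winding number of $\Delta_v$ around $0$ along $\partial Q$ (with the side $\cC$ pushed slightly inwards) does not depend on $v$.

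For one fixed $v$, Lemma~\ref{lem:ends} shows that $\im\Delta_v$ has opposite signs on the two short sides, provided $Q$ is thin. So the winding number is $\pm1$, and every $\Delta_v$ has a zero $c=c(N,v)$. These zeros tend to $\cC$ as $N\to\infty$, uniformly in $v$.

\emph{Step 2: computing $\Phi$ at the zero.} Fix a large $j$, independent of $N$ and $v$. The formula
\[
  z(4^{-pi}v')=\Psi_c(\varphi_c(v')-i),\qquad v'\in X,\quad 0\le i\le N-j,
\]
defines a continuous function on $\bigcup_i4^{-pi}X$. It conjugates multiplication by $4^p$ to $F$, so $G_c(z(v'))=\re v'$. At $v_*=4^{-p(N-j)}v$ we have $z(v_*)=F^j(c)$.

Within the domain of $z$, we can join $v_*$ to the original rectangle by a path on which $\re v'\ge\re v_*>G_c(0)$. Along this path the function $\phi_c(z(v'))e^{-v'-2\pi i\vartheta}$ is continuous and takes values in the roots of unity, so it equals $1$. Thus
\[
  \Phi(c)^{4^{pj}}=e^{v_*+2\pi i\vartheta}.
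\]
By Lemma~\ref{lem:limit angle}, $\theta(c)$ is close to $\Theta$ for large $N$, and $\mu^{2p}$ fixes $\Theta$ pointwise. It follows that
\[
  \Phi(c(N,v))=\exp(4^{-pN}v+2\pi i\vartheta).
\]

\emph{Step 3.} For every large $N$, the path $\Phi\circ\gamma$ meets $\exp(4^{-pN}\Xi+2\pi i\vartheta)$. Since $\Phi$ is injective, $\gamma$ passes through a point $c=c(N,v_N)$, at which $\im\zeta(c)=\im\varphi_c(v_N)$. These points tend to $c_0$ as $N\to\infty$, and \eqref{eq:claim} follows.
\end{proof}

\begin{cor}\label{cor:graph}
In the situation of Theorem~\ref{thm:necessary}, the lifted ray $\ell(\tau)=\varphi_{c_0}(e^\tau)$, $\tau\in\R$, satisfies
\[
  \re\ell'>0,\qquad \sup|\im\ell-h|\le C\sup|\ell'|
\]
with an absolute constant $C$.
\end{cor}

\begin{proof}
The function $u=\im\varphi_{c_0}(e^\tau)-h$ is bounded and harmonic on the strip $|\im\tau|<\pi/2$. Its boundary values satisfy $u^+\ge0\ge u^-$. For real $\tau$, the Poisson formula and its vertical derivative read
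\[
  u(\tau)=\frac1{2\pi}\int\frac{u^+(s)+u^-(s)}{\cosh(\tau-s)}\,ds,\qquad
  \re\ell'(\tau)=\frac1{2\pi}\int\frac{u^+(s)-u^-(s)}{\cosh^2(\tau-s)}\,ds .
\]
The second integral is positive. It also bounds the integral of $u^+-u^-\ge|u^++u^-|$ over every unit interval by $C\sup|\ell'|$. This bounds the first integral.
\end{proof}

\section{Scaling and estimate of Fatou coordinates}\label{sec:scaling}

Let $c$ have height $h$ on a parabolic arc of period $p\ge3$, and put
\[
  \rho=\dist(0,U_0\cup\dots\cup U_{p-2}).
\]
Throughout this section we assume that $\rho/\diam U_{p-1}$ is large. The map $f^{p-1}$ is holomorphic. Put
\[
  a=(f^{p-1})'(c),\qquad R=|a|\rho,\qquad \eps=|h|+1/R .
\]
Choose $\alpha$ with $\bar\alpha^2/\alpha=a$, and define
\[
  g(Z)=\alpha f^p(Z/\alpha),\qquad \hat\Psi=\alpha f^{p-1}\circ\Psi .
\]
Then $\hat\Psi\circ\sigma=g\circ\hat\Psi$, and $\hat\Psi$ inverts a repelling Fatou coordinate of $g$.

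\begin{lem}\label{lem:scaling}
We have $\diam(\alpha U_{p-1})\asymp1$, and hence $R\asymp\rho/\diam U_{p-1}$. For $|Z|^2\le R/C$,
\begin{equation}\label{eq:g}
  g(Z)=g(0)+\bar Z^2\bigl(1+O(|Z|^2/R)\bigr),\qquad
  \partial_{\bar Z}g=2\bar Z\bigl(1+O(|Z|^2/R)\bigr).
\end{equation}
If $|h|\le1$, then one of the three choices of $\alpha$ gives $g(0)=\frac14+O(\eps)$.
\end{lem}

\begin{proof}
The disk $\D(0,\rho)$ contains no critical value of $f^{p-1}$. So there is a univalent inverse branch on it taking $U_{p-1}$ to $U_0$. Koebe's theorem gives $\diam U_0\asymp|a|^{-1}\diam U_{p-1}$, while $\diam U_0\asymp(\diam U_{p-1})^2$. This proves the first assertion. Applying Koebe's theorem to $f^p(z)=f^{p-1}(c+\bar z^2)$ gives \eqref{eq:g}.

Using a cutoff function, interpolate between $g$ on a fixed large disk and $f_{g(0)}$ outside the disk of twice the radius. The resulting orientation-reversing quasiregular map has dilatation $O(1/R)$, supported in an annulus that each orbit meets at most once. By the measurable Riemann mapping theorem it is conjugate to some $f_s$. The conjugacy is conformal on $\alpha U_{p-1}$ and is $O(1/R)$-close to the identity on compact sets.

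Hence $s=g(0)+O(1/R)$, and $s$ lies on a parabolic arc of period one at height $\pm h$. So $s=\omega^k/4+O(|h|)$ for some $k$. Replace $\alpha$ by $\omega^{-k}\alpha$.
\end{proof}

We make this choice of $\alpha$ whenever $|h|\le1$. For small absolute constants $y_0,\eta>0$, let
\[
  \cD=\bigl\{\zeta\ \big|\ |\im\zeta|\le y_0,\ \ |\hat\Psi(\sigma^{-k}\zeta)|^2\le\eta R\text{ for all }k\ge1\bigr\}.
\]

\begin{lem}\label{lem:arg}
If $\eps$ is small, then continuous branches of the arguments on $\cD$ satisfy
\begin{equation}\label{eq:argbound}
  |\arg\hat\Psi|+|\arg\hat\Psi'|\le C+C(|\im\zeta|+\eps)\log R .
\end{equation}
At points of $\cD$ where $|\hat\Psi|\ge R^{1/3}$, there is $\lambda=\lambda(\zeta)\in[1/C,C]$ with
\begin{equation}\label{eq:argsize}
  \arg\hat\Psi(\zeta)=\lambda\im\zeta\cdot\log R+O\bigl(\eps\log R+|\hat\Psi(\zeta)|/R\bigr).
\end{equation}
\end{lem}

\begin{proof}
Let $\Psi_0$ be the function $\Psi$ for $f_{1/4}$, normalized by $\Psi_0(0)=10$. It is real on $\R$ and has positive derivative there.

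On compact sets $g=f_{1/4}+O(\eps)$. The parabolic point of $g$ is a simple zero of $(g^2)'-1$, so it is $\frac12+O(\eps)$. Fatou coordinates depend holomorphically on the germ, so $g^2$ has an inverse repelling Fatou coordinate equal to $\Psi_0+O(\eps)$ on compact sets. In this coordinate $g$ acts as $\bar\zeta+\frac12+ib$ with $b=O(\eps)$ real. After a translation we obtain $\hat\Psi=\Psi_0+O(\eps)$ on compact sets.

As $\re\zeta\to-\infty$, the function $\zeta^2\hat\Psi'(\zeta)$ converges, uniformly in $c$, to a limit close to a fixed positive number. So \eqref{eq:argbound} holds for $\re\zeta\le\frac12$.

Now let $0\le\re\zeta\le\frac12$ and $y=\im\zeta$. Put $Z_k=\hat\Psi(\sigma^k\zeta)$ and $\chi_k=\arg Z_k$. Then $|Z_0|\ge9$ and $\chi_0=\lambda_0y+O(\eps)$ with $\lambda_0\asymp1$. As long as $|Z_k|^2\le\eta R$, we have
\[
  Z_{k+1}=\bigl(\bar Z_k^2+\tfrac14\bigr)\bigl(1+O(\eps+|Z_k|^2/R)\bigr).
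\]
So $|Z_{k+1}|$ is within a factor $2$ of $|Z_k|^2$, and $\log|Z_k|\asymp2^k$. Since $|\arg(1+\frac14\bar Z_k^{-2})|\le|\chi_k|/|Z_k|^2$, we get
\[
  \chi_{k+1}=-2\chi_k(1+\kappa_k)+O(\eps+|Z_k|^2/R),\qquad|\kappa_k|\le|Z_k|^{-2}.
\]
The products of the factors $1+\kappa_k$ are bounded above and below. Hence
\[
  \chi_k=(-2)^k\lambda_ky+O(2^k\eps+|Z_k|/R),\qquad\lambda_k\asymp1 .
\]
As $\im\sigma^k\zeta=(-1)^ky$, this gives \eqref{eq:argsize} and the bound for $\arg\hat\Psi$. Finally, by \eqref{eq:g},
\[
  \arg\hat\Psi'(\sigma^{k+1}\zeta)=-\arg\hat\Psi'(\sigma^k\zeta)-\chi_k+O(|Z_k|^2/R).
\]
Summing over $k$ bounds $\arg\hat\Psi'$.
\end{proof}

\begin{prop}\label{prop:bounded twist}
There are absolute constants $R_0,\eta_0,T_0>0$ with the following property. Let $\cH$ be separated, let $c\in\partial\cH$ be accessible, and assume $\rho\ge R_0\diam U_{p-1}$. Then some ray landing on $\partial U_0$ has twist at most $T_0$ on every terminal subarc contained in $\D(c,\eta_0\rho^2)$.
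\end{prop}

\begin{proof}
Take $\vartheta$ and $\ell$ from Corollary~\ref{cor:graph}. The curve $\ell^*(\tau)=\sigma(\ell(\tau-p\log2))$ lifts the ray $\mu^p(\vartheta)$. On a co-root arc $\ell^*=\ell$. Put $r=\hat\Psi\circ\ell$ and $r^*=\hat\Psi\circ\ell^*$.

\emph{Step 1: $|\ell'|\le C/\log R$.} The annulus $\{R^{1/16}<|Z|<R^{3/16}\}$ contains no singular value of $\hat\Psi$, and it is disjoint from its image under $g^2$. So the image of a branch of $\hat\Psi^{-1}\circ\exp$ over this annulus contains no two points differing by $1$. By Bloch's theorem, every such branch has derivative $O(1/\log R)$ over
\[
  \cA=\{R^{1/12}\le|Z|\le2R^{1/6}\}.
\]

The curve $r/\alpha$ is a ray parametrized by the logarithm of the potential, and $0\in K_c$. So Koebe's theorem gives $|r'/r|\le C$ over $\cA$. Hence $|\ell'|\le C/\log R$ wherever $r\in\cA$, and likewise for $\ell^*$. By \eqref{eq:g}, an orbit of $g$ going from near the parabolic point to infinity must meet $\cA$. As $\sigma$ exchanges $\ell$ and $\ell^*$, the bound holds everywhere.

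\emph{Step 2: $|h|\le C/\log R$.} By Corollary~\ref{cor:graph},
\[
  \im\ell=h+O(1/\log R),\qquad\im\ell^*=-h+O(1/\log R).
\]
On a co-root arc we are done.

On the root arc, follow $r$ and $r^*$ from their common landing point until they first hit the circle $|Z|=R^{1/8}$. They cut the disk into two parts. The part not containing $\alpha U_{p-1}$ is simply connected and free of singular values. So the repelling Fatou coordinate extends to it, with boundary values $\ell$ and $\ell^*$ on the two rays. Following its circular boundary arc and using the derivative bound of Step 1, we find points of $\ell$ and $\ell^*$ at distance $O(1/\log R)$. This bounds $h$.

\emph{Step 3.} Now $\eps+|\im\ell|\le C/\log R$. The curve $\ell$ stays in $\cD$ at least until $|r|$ first reaches $\eta R/2$. Up to that time, \eqref{eq:argbound} and $\re\ell'>0$ show that $\arg r$ and $\arg r'$ are bounded.

The ray $\mu^p(\vartheta)$ is parametrized by $c+\overline{(r/\alpha)}^{\,2}$, so its tangent direction is a constant minus $\arg r+\arg r'$. Take $\eta_0=\eta^2/4$.
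\end{proof}

\section{Construction of puzzle pieces}\label{sec:puzzle}

Rotation by $\omega$ shifts angles by $1/3$. So it suffices to consider components with a co-root angle $\theta\in(\frac13,\frac23)$. Let $\cS$ be the union of the parabolic arcs of all such components of odd period at least three. Define $n=n(\theta)\ge2$ by
\[
  2^{-n-1}\le|\theta-\tfrac12|<2^{-n}.
\]
Let $\cS_n$ be the part of $\cS$ coming from components with a co-root angle satisfying $n(\theta)=n$.

On the parameter ray $\theta$, the fixed angles $1/3$ and $2/3$ have the same itinerary. By stability and Theorem~\ref{thm:arcs}, their rays land together for every $c\in\cS$, at a point outside $\bigcup_j\overline{U_j}$. They cut off $U_0$ on the side of $(\frac13,\frac23)$, so both co-root angles lie in this interval.

Let $D_0$ be the domain bounded by these two rays and the equipotential $G_c=1$ which contains the landing point $\beta$ of the ray $0$. As $c\notin\overline{D_0}$, there is an injective branch $\iota$ of $f^{-1}$ on $D_0$ fixing $\beta$. Put $D_k=\iota^k(D_0)$. Outside $K_c$, this domain consists of the points with angle $\|t\|<2^{-k}/3$ and potential less than $2^{-k}$.

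A \emph{puzzle piece} is a component of $f^{-k}(D_0)$ for some $k\ge0$. Two pieces are nested or disjoint. A piece contains $\overline{U_j}$ if the ray $\theta_j$ lands in it, and is disjoint from $\overline{U_j}$ otherwise.

\begin{lem}\label{lem:puzzle}
For $c\in\cS$, the hyperbolic diameter of $D_1$ in $D_0$ is bounded, $|2\beta|\ge1+1/C$, and
\[
  \diam D_k\asymp\dist(\beta,\partial D_k)\asymp|2\beta|^{-k}.
\]
For $c\in\cS_n$ we have $|c+\beta|\asymp|2\beta|^{-n}$ and $|c+2|\asymp4^{-n}$. The closure of $\cS$ contains none of $0$, $-2\omega$, $-2\omega^2$.
\end{lem}

\begin{proof}
Near each of the last three parameters, the rays $1/3$ and $2/3$ land at distinct points. This gives the last assertion.

Let $z\in\partial D_0$ and $z'\in\partial D_1$, and suppose $d=|z-z'|$ is small. In the hyperbolic metric of $\C\setminus K_c$, the two boundaries are a definite distance apart. So by Koebe's theorem, $z$ and $z'$ are within $Cd$ of $K_c$. Hence $z$ and $-z'$ lie on the closures of the rays $\pm1/3$.

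The map $f$ moves the points of these rays by a bounded hyperbolic distance. Thus $|f(z)-z|\le Cd$ and $|f(-z')+z'|\le Cd$. Since $|f(z)-f(-z')|\le Cd$, we get $|z|\le Cd$, and then $|c|\le Cd$. So $d\ge1/C$. As $D_0$ is uniformly bounded, the hyperbolic diameter of $D_1$ in $D_0$ is bounded. The Schwarz lemma and Koebe's theorem give the estimates for $\beta$ and $D_k$.

For $c\in\cS_n$ we have $-c\in D_{n-2}\setminus D_n$, so $|c+\beta|\asymp|2\beta|^{-n}$. The equation $f_c(-c)=-c$ has only the solutions $0$ and $-2\omega^k$. Hence $c\to-2$ uniformly as $n\to\infty$. Near $-2$,
\[
  c+\beta=\tfrac{14}{15}(c+2)-\tfrac4{15}\overline{(c+2)}+O(|c+2|^2),\qquad|2\beta|=4+O(|c+2|).
\]
These formulas give $|c+2|\asymp4^{-n}$ for large $n$. They also keep $c$ away from $-2$ for bounded $n$.
\end{proof}

Fix an integer $l_0$, large enough for the next lemma, and let $p$ be large. For $\theta\in(\frac13,\frac23)$ of period $p$ put
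\[
  l=n(\theta)+4,\qquad l'=l+l_0,\qquad k_0=\lceil4\log_2p\rceil .
\]
Call $\theta$ \emph{non-recurrent} if $\|\theta_i-\theta\|>p^{-4}$ for $0<i<p$. Call $j\in[k_0,p/2]$ a \emph{good time} if
\begin{equation}\label{eq:good}
  \|\theta_j\|<2^{-l'}/3,\qquad\|\theta_{j-k}-\theta\|>2^{-k-l}\quad(0\le k\le k_0).
\end{equation}

\begin{lem}\label{lem:good}
Let $\theta$ be a non-recurrent co-root angle of $\cH$ with a good time $j$, and let $c$ lie on a parabolic arc of $\cH$.
\begin{enumerate}
\item There is an injective branch $B$ of $f^{-j}$ on $D_l$ with $\overline{U_0}\subset B(D_{l'})\subset\D(c,\eta_0\rho^2)$. Moreover $\rho\ge R_0\diam U_{p-1}$.
\item The component $\cH$ is separated. The angle of every ray landing on $\partial U_0$ is within $2^{-p}$ of a co-root angle.
\end{enumerate}
\end{lem}

\begin{proof}
Pull $D_l$ back along $U_j,U_{j-1},\dots,U_0$. Suppose the first $k<j$ steps are injective. Then the angles of the resulting piece form one interval, which contains $\theta_{j-k}$ and has length less than $2^{-k-l}$. This interval misses $\theta$, by \eqref{eq:good} if $k\le k_0$ and by non-recurrence if $k>k_0$. So the piece misses $c$, and the next step is injective too. This constructs $B$.

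The angles of $Y=B(D_l)$ form an interval $I\ni\theta$ shorter than $p^{-4}$. So $Y$ meets no $U_i$ with $0<i<p$, and therefore $\dist(c,\partial Y)\le\rho^2$. By Lemma~\ref{lem:puzzle} and Koebe's theorem,
\[
  \diam B(D_{l'})\le C(1+1/C)^{-l_0}\dist(c,\partial Y).
\]
Since $(\diam U_{p-1})^2\asymp\diam U_0$, assertion (1) follows for large $l_0$.

Let $Y'$ be the component of $f^{-p}(Y)$ containing $U_0$. By nesting, $Y'\subset B(D_{l'})\Subset Y$. For $0<i<p$ the piece $f^i(Y')$ misses $c$, since otherwise it would lie in $Y$ and contain $U_i$. Hence $f^p:Y'\to Y$ is an anti-holomorphic quadratic-like map. By straightening, its filled Julia set is $\overline{U_0}$. So the successive preimages of $Y$ under this map are puzzle pieces whose closures shrink to $\overline{U_0}$. Thus $\cH$ is separated.

Finally, the angles of $Y'$ form two subintervals of $I$, each mapped onto $I$ by $\mu^p$. Each contains a fixed point of $\mu^p$, whose ray lands on $\partial U_0$ and is therefore a co-root ray. Both subintervals are shorter than $2^{-p}$.
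\end{proof}

\section{Estimate of B\"ottcher coordinates}\label{sec:cheb}

Let $J(w)=\psi_{-2}(w)=w+1/w$. The proof in \cite{IK} uses Rivera-Letelier's estimate \cite{RL} that $K_c$ lies within $O(|c+2|^{1/2})$ of $[-2,2]$. We need a parametrized version, with a better bound near the ends of the interval.

\begin{lem}\label{lem:cheb}
Let $c\in\cM^*$, and suppose $\delta=|c+2|$ is small. Write $\psi=\psi_c(w)$ and $J=J(w)$. Then for $1<|w|\le e^{1/2}$,
\[
  |\psi-J|\le C\sqrt\delta,\qquad|\psi^2-J^2|\le C\bigl(\sqrt\delta\,|J|^{3/2}+\delta\bigr).
\]
\end{lem}

\begin{proof}
Put $u=|J^2-4|^{3/4}$. We prove that for a suitable constant $b\ge2$ and $1<|w|\le e$,
\begin{equation}\label{eq:induction}
  |\psi-J|\le11\sqrt{b\delta}\,u+b\delta .
\end{equation}
For $e^{1/2}\le|w|\le e$ this holds for large $b$, because $\psi_c(w)$ depends smoothly on $c$ there. Assume it for $|w|\ge e^{2s}$, and let $e^s\le|w|\le e^{1/2}$. Then $|J|<2.26$ and $u<6$.

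Apply \eqref{eq:induction} at $\bar w^2$, using $J(\bar w^2)^2-4=\overline{J^2(J^2-4)}$. This gives
\begin{equation}\label{eq:square}
  |\psi^2-J^2|\le11\sqrt{b\delta}\,|J|^{3/2}u+(b+1)\delta .
\end{equation}

If $|J|<10\sqrt{b\delta}$, then $|\psi|\le11\sqrt{b\delta}$ for small $\delta$, and $u>2$. So \eqref{eq:induction} holds.

If $|J|\ge10\sqrt{b\delta}$, then $|\psi^2/J^2-1|\le0.05$ for small $\delta$. The same is true further out along the radius, since $|J|$ increases along it. By continuity, $\psi/J$ is close to $1$ and not to $-1$. So $|\psi+J|\ge1.9|J|$, and
\[
  |\psi-J|\le9\sqrt{b\delta}\,u+\frac{(b+1)\delta}{1.9|J|}.
\]
The last term is at most $b\delta$ if $|J|\ge1$. If $|J|<1$, then $u>2$ and the last term is at most $\sqrt{b\delta}$. This completes the induction. The lemma follows from \eqref{eq:induction} and \eqref{eq:square}.
\end{proof}

Let $\|t\|_*$ be the distance from $t$ to $\{\frac14,\frac34\}$. Define
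\[
  b_n(t)=\begin{cases}
    1&\text{if }\|t\|_*\le2^{-n},\\
    2^{-n+d/2}+4^{d-n}&\text{if }2^{-d-1}<\|t\|_*\le2^{-d},\ \ 2\le d<n .
  \end{cases}
\]
This is a function of the first $n$ digits of $t$, and $\int b_n\le C2^{-n}$. Let $E(w)=\arg(\psi_c(w)/J(w))$ be the harmonic branch vanishing at infinity.

\begin{cor}\label{cor:cheb}
There is $b_*\in(0,1)$ such that the following hold for large $n$ and $c\in\cS_n$.
\begin{enumerate}
\item If $b_n(t)\le b_*$ and $0<s\le\frac12$, then $|E(e^{s+2\pi it})|\le Cb_n(t)$.
\item Every $z\in K_c$ satisfies
\[
  |\im z|\le C2^{-n},\qquad|\re z\cdot\im z|\le C\bigl(2^{-n}|\re z|^{3/2}+4^{-n}\bigr).
\]
\end{enumerate}
\end{cor}

\begin{proof}
We have $\delta\asymp4^{-n}$ and $|J(e^{s+2\pi it})|\ge\|t\|_*$. So in (1), $|\psi^2/J^2-1|\le Cb_n(t)$ along the whole radial segment, which bounds $E$ by continuity. In (2), the inequalities hold on $\partial K_c$ because $J$ is real on the unit circle. They extend to $K_c$ along vertical lines.
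\end{proof}

For $q\ge n\ge4$, consider the dyadic intervals $V_q^\pm=\frac14\pm[2^{-q-1},2^{-q}]$.

\begin{lem}\label{lem:correlation}
Let $V=V_q^\pm$ and $i\ge1$. The mean of $b_n(t_i)$ over $t\in V$, and the mean of $b_n(t)$ over $\{t\mid t_i\in V\}$, are both at most $C2^{-n}$.
\end{lem}

\begin{proof}
If $i\le q-3$, then $\mu^i(V)$ is within $1/8$ of $\{0,\frac12\}$, where $b_n\le C2^{-n}$. If $i>q-3$, then $\mu^i$ pushes normalized length on $V$ to a measure of density at most $8$. This bounds the first mean.

The preimages under $\mu^i$ of a point of $V$ form a lattice of spacing $2^{-i}$, on which $\|t\|_*\ge2^{-i-3}$. Since $b_n$ is monotone on four arcs, its mean over this lattice is at most
\[
  \int b_n+C2^{-i}\min\{1,\,2^{-n+i/2}+4^{i-n}\}\le C2^{-n}.\qedhere
\]
\end{proof}

\section{Rays with large twist}\label{sec:twist}

The parameter $c$ depends on all the digits of its co-root angle. To use the randomness of those digits, we need sets of twisting angles that can be listed before $c$ is known.

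\begin{prop}\label{prop:twist}
For every $T>0$ there is an integer $\Lambda$ with the following property. For each $n\ge2$ there is a family $\cW_n$ of at most $\Lambda$ subsets of $[0,\frac18]$ such that:
\begin{enumerate}
\item each $W\in\cW_n$ has measure at least $1/\Lambda$, and is a union of dyadic intervals of generation $\Lambda2^n$;
\item for every $c\in\cS_n$ there is $W\in\cW_n$ such that each ray $t\in W$ has twist at least $T$ between the potentials $2^{-\Lambda2^n}$ and $1/4$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Large $n$.} Differentiating the B\"ottcher equation gives $\psi_c'(w)=\overline{\psi_c'(\bar w^2)}\,w/\psi_c(w)$. Also $|T_{-2}|\le\pi/2$. Let $w=w_0$ have potential $2^{-L-2}$, and put $w_{k+1}=\bar w_k^2$. Then by \eqref{eq:bloch},
\begin{equation}\label{eq:sum}
  T_c(w)=-\sum_{k<L}(-1)^kE(w_k)+O(1).
\end{equation}

Let $q=n+q_0$, with $q_0$ a large constant. Consider the points $w=e^{s+2\pi it}$ with $0<s\le2^{-q}$ and $|t-\frac14|\le2^{-q}$. For these, $\psi_c(\bar w^2)\in-D_{q-3}$. So Lemma~\ref{lem:puzzle} gives
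\[
  \overline{\psi_c(w)}^{\,2}=-(c+\beta)\bigl(1+O(3^{-q_0})\bigr).
\]
Hence $\arg\psi_c$ varies by less than $0.1$ on this region.

On the other hand, $J$ has a simple zero at $i$. So there is a number $E_*=E_*(c)$ such that
\[
  \bigl|E(w)-(E_*\mp\tfrac\pi2)\bigr|\le0.2\qquad\text{for }t\in V_q^\pm,\ \ s\le2^{-q-10}.
\]
For at least one of the two signs, depending on $c$, we have $|E_*\mp\frac\pi2|\ge\frac\pi2$. Then all the corresponding values $E(w)$ have the same sign and modulus at least $1$.

Fix a large integer $M$, and let $L=\lfloor\xi2^n\rfloor$ with $\xi>0$ small. Let $V=V_q^\pm$. Consider even integers $k_1<\dots<k_M$ in $[3q,L/2]$ with gaps at least $3q$. For large $n$, the number of such tuples is at least a constant, depending on $M$, times $L^M$. For each tuple, the set
\[
  \{t\in[0,\tfrac18]\mid t_{k_1},\dots,t_{k_M}\in V\}
\]
has measure $|V|^M/8$.

Let $k<L$ be different from all the $k_i$. The digits that determine $b_n(t_k)$ overlap the digits of at most one of the conditions $t_{k_i}\in V$. By Lemma~\ref{lem:correlation}, the mean of $b_n(t_k)$ over our set is at most $C2^{-n}$. Therefore, if $\xi$ is small, at least half of the set satisfies
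\[
  \sum_{k<L,\ k\ne k_1,\dots,k_M}b_n(t_k)\le b_* .
\]
These subsets are disjoint for different tuples, because $b_n=1$ on $V$. Let $W^\pm$ be their union. It is determined by the first $L+q$ digits. Since $L|V|\asymp1$, its measure is bounded below independently of $n$.

Given $c$, choose the sign as above, and let $t\in W^\pm$. In \eqref{eq:sum}, the terms with $k=k_i$ have the same sign and modulus at least $1$. The remaining terms sum to $O(1)$ by Corollary~\ref{cor:cheb}. So the ray $t$ has twist at least $M-C$ between the potentials $2^{-L-2}$ and $1/4$. Taking $M>T+C$ and $\cW_n=\{W^+,W^-\}$ settles all $n$ larger than some $n_0=n_0(T)$.

\emph{Bounded $n$.} Let $c_*$ lie in the closure of $\bigcup_{n\le n_0}\cS_n$. By Lemma~\ref{lem:puzzle}, $c_*\ne0$ and $c_*^3\ne-8$. So the Julia set of $f_{c_*}$ is neither a circle nor a segment. Indeed, it is symmetric about $0$ and has capacity one. A circle therefore forces $c_*=0$, and a segment forces $|c_*|=2$ and $f(c_*)=-c_*$.

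Zdunik's theorem \cite{Zdu} says that for a polynomial with connected Julia set other than a circle or a segment, harmonic measure is singular with respect to one-dimensional Hausdorff measure. We apply it to $f_{c_*}^2$.

Suppose $T_{c_*}$ were bounded on $\{e^{s+2\pi it}\mid0<s<\frac14,\ 0<t<\frac18\}$. By Plessner's theorem, $\psi_{c_*}'$ would have finite nonzero angular limits almost everywhere on an arc. Harmonic measure would then have a nonzero absolutely continuous part \cite[Chapter~6]{Pom}, a contradiction.

So some ray with angle in $(0,\frac18)$ has twist greater than $T$ between a positive potential and $1/4$. This persists for all angles in a small dyadic interval $W$ and all $c\in\cM^*$ near $c_*$. By compactness, finitely many such intervals suffice.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:tips}}\label{sec:proof}

The fixed points of $\mu^p$ form the group $P=\frac1{2^p+1}\Z/\Z$.

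\subsection{The lower bound}

\begin{prop}\label{prop:sufficient}
There is $\xi>0$ with the following property. Let $\theta\in(\frac13,\frac23)$ have odd period $p\ge3$, let $n=n(\theta)$, and assume
\begin{equation}\label{eq:quiet}
  \sum_{j=0}^{p-2}b_n(\theta_j)\le\xi .
\end{equation}
Then the parameter $c$ of height zero on the co-root arc of $\theta$ lies on an undecorated subarc.
\end{prop}

\begin{proof}
By \eqref{eq:quiet}, $n$ is large and $\|\theta_j\|_*\ge2^{-n}/(2\sqrt\xi)$ for $j\le p-2$.

\emph{Step 1: the Fatou components are small.} Suppose the rays $\pm t$ land together and $\frac12-t>|\theta-\frac12|$, where $0<t<\frac12$. The sector of angles $(-t,t)$ then misses $c$, so it has two injective preimages. Hence the rays $\pm t/2$ land together, and so do the rays $\pm(\frac12-t/2)$.

The set $\mu^{-k}\{\frac13,\frac23\}$ has distance at least $2^{-k}/6$ from $\frac12$. By induction, the rays $\pm t$ land together for all $t\in\mu^{-(n-2)}\{\frac13,\frac23\}$. Each $\overline{U_j}$ lies between two consecutive such pairs. So by Lemma~\ref{lem:cheb}, $U_j$ is within $C2^{-n}$ of $2\cos2\pi\theta_j$. Writing $c_j=f^j(c)$, we obtain
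\[
  \diam U_{p-1}\le C2^{-n},\qquad\rho\ge\frac{2^{-n}}{C\sqrt\xi},\qquad|c_j|\asymp\|\theta_j\|_*\quad(j\le p-2).
\]
Thus Section~\ref{sec:scaling} applies, with $R\ge1/(C\sqrt\xi)$ and $\eps=1/R$.

\emph{Step 2: two horizontal lines.} Let $\kappa>0$ be a small constant, fixed before $\xi$, and put $y=\kappa/\log R$. We claim that $\Psi$ maps the lines $\im\zeta=\pm y$ outside $K_c$.

Suppose not. Along the $\sigma$-orbit of a point violating the claim, take the first $\zeta$ for which $Z=\hat\Psi(\zeta)$ satisfies $|Z|^2>\kappa^2R$. Then $\zeta\in\cD$ and $R^{1/3}\le|Z|\le2\kappa^2R$. By \eqref{eq:argsize},
\begin{equation}\label{eq:offaxis}
  \kappa/C\le|\arg Z|\le\pi/12 .
\end{equation}

Put $z_j=f^{j+1}(Z/\alpha)\in K_c$. Then $|z_0-c|=|Z/\alpha|^2>\kappa^2\rho/|a|$. Let $k$ be the first index at most $p-2$ with $|z_k-c_k|\ge|c_k|/2$. If there is none, let $k=p-1$. We claim that
\begin{equation}\label{eq:apart}
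  |z_k-c_k|\ge\kappa^3\rho .
\end{equation}
For $k\le p-2$ this follows from $|c_k|\ge\rho$.

Let $k=p-1$, and suppose \eqref{eq:apart} fails. For $j\le p-2$, the inverse branch on $\D(0,\rho)$ taking $c_{p-1}$ to $c_j$ is injective and omits $0$. By Koebe's theorem, it sends $z_{p-1}$ to within $C\kappa^3|c_j|$ of $c_j$. By downward induction this image is $z_j$ rather than $-z_j$. Hence $|z_0-c|\le C\kappa^3\rho/|a|$, which is false for small $\kappa$. This proves \eqref{eq:apart}.

We now compute arguments modulo $\pi$, using
\[
  z_{j+1}-c_{j+1}=\overline{(z_j-c_j)(z_j+c_j)} .
\]
By Corollary~\ref{cor:cheb}(2), $\arg(z_j+c_j)=O(b_n(\theta_j))$ for $j<k$. By the same corollary and \eqref{eq:apart}, $\arg(z_k-c_k)=O(\sqrt\xi/\kappa^3)$. So $\arg(z_0-c)=O(\sqrt\xi/\kappa^3)$.

Similarly $\arg a=O(\xi)$, since $a$ is a product of the numbers $2c_j$ or their conjugates, for $j\le p-2$. From $a=\bar\alpha^2/\alpha$ and $z_0-c=\overline{(Z/\alpha)}^{\,2}$ we conclude that
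\[
  6\arg Z\equiv-2\arg a-3\arg(z_0-c)\equiv O(\sqrt\xi/\kappa^3)\pmod\pi .
\]
For small $\xi$ this contradicts \eqref{eq:offaxis}, and the claim about the two lines follows.

\emph{Step 3.} We are on a co-root arc, so by \eqref{eq:A} both lines lie in $A$. As $A/\Z$ is an annulus, it contains the region between them. Theorem~\ref{thm:IK} finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $C_1$ be a large constant. Choose $n$ with $C_1p\le2^n<2C_1p$, and put $V=V_{n+1}^+$. For $0<i<p$ we claim that
\[
  \sum_{u\in P\cap V}b_n(u_i)\le C2^{-n}\cdot2^p|V|+C2^{p/2}.
\]
If $i<p/2$, the left side is a Riemann sum for $1_V\cdot(b_n\circ\mu^i)$. This function has total variation $O(2^{p/2})$, and Lemma~\ref{lem:correlation} bounds its integral. If $i>p/2$, substitute $u'=u_i$ and argue in the same way with $(1_V\circ\mu^{p-i})\cdot b_n$.

Now sum over $i$. If $C_1$ and $p$ are large, at least half of the points $u\in P\cap V$ satisfy $\sum_{i=1}^{p-1}b_n(u_i)\le\xi$. These points have exact period $p$, since $b_n=1$ on $V$. For each of them, $\theta=\mu(u)$ satisfies $n(\theta)=n$ and \eqref{eq:quiet}.

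This gives at least $2^p/(Cp)$ angles. Each component has only two co-root angles, so the bound follows from Theorem~\ref{thm:arcs}(4) and Proposition~\ref{prop:sufficient}.
\end{proof}

\subsection{The upper bound}

Apply Proposition~\ref{prop:twist} with a constant $T$ much larger than $T_0$. Let $\theta\in P\cap(\frac13,\frac23)$ and $n=n(\theta)$. Call $\theta$ \emph{typical} if it is non-recurrent and, for every $W\in\cW_n$, it has a good time $j$ with
\begin{equation}\label{eq:typical}
  \theta_{j+l'}\in W,\qquad j+l'+\Lambda2^n\le p/2 .
\end{equation}

\begin{lem}\label{lem:inaccessible}
If both co-root angles of $\cH$ are typical, then $\cH$ is inaccessible.
\end{lem}

\begin{proof}
Suppose $c\in\partial\cH$ is accessible. It is not a cusp. By Lemma~\ref{lem:good}, Proposition~\ref{prop:bounded twist} applies; let $\vartheta$ be the angle of the ray it provides. Choose a co-root angle $\theta$ within $2^{-p}$ of $\vartheta$. Choose $W\in\cW_{n(\theta)}$ for $c$ as in Proposition~\ref{prop:twist}, and a good time $j$ satisfying \eqref{eq:typical}.

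Below the potential $2^{-j-l'}$, the ray $\vartheta$ lies in $B(D_{l'})\subset\D(c,\eta_0\rho^2)$. So its twist there is at most $T_0$. By \eqref{eq:bloch}, the ray $\theta$ has twist at most $T_0+C$ between the potentials $2^{-p}$ and $2^{-j-l'}$.

On the other hand, the ray $\theta_{j+l'}$ has a subarc in $D_1$ with twist at least $T$, all of whose potentials are at least $2^{-\Lambda2^n}$. The map $B\circ\iota^{l'}$ takes this subarc into the part of the ray $\theta$ just considered. This map is conformal or anti-conformal on $D_0$. By Lemma~\ref{lem:puzzle} and Koebe's theorem, the argument of its derivative has bounded oscillation on $D_1$.

Hence $T\le T_0+C$, with $C$ independent of $T$. This contradicts the choice of $T$.
\end{proof}

\begin{lem}\label{lem:count}
At most $C2^p/p^3$ angles in $P$ fail to be non-recurrent. For $2^n\le p$, the number of non-recurrent angles in $P\cap(\frac13,\frac23)$ that have $n(\theta)=n$ and are not typical is at most
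\[
  C\,2^{p-n}\exp\left(-\frac{p}{C(2^n+\log p)}\right).
\]
\end{lem}

\begin{proof}
For $0<i<p$, the kernel of multiplication by $(-2)^i-1$ on $P$ has order $|(-2)^{\gcd(i,p)}-1|\le2^{p/3}+1$. So its image is a subgroup of order at least $2^{p/2}$. Thus the proportion of $\theta\in P$ with $\|\theta_i-\theta\|\le p^{-4}$ is at most $2p^{-4}+2^{-p/2}$. Summing over $i$ gives the first assertion.

For the second, fix $W\in\cW_n$. Let $\theta$ be uniformly distributed in a dyadic interval of generation $k_1=k_0+l+3$ on which $n(\theta)=n$. Let $\theta^*$ be the center of this interval. Put
\[
  I=\{t\mid\|t\|<2^{-l'}/3\},\qquad W^*=\{t\in I\mid t_{l'}\in W\}.
\]
Then $|W^*|\ge2^{-l'}/\Lambda$. Let $\Gamma$ be the set of angles $t$ such that $t_{k_0}\in W^*$ and
\begin{equation}\label{eq:backward}
  \|t_{k_0-k}-\theta^*\|>2^{1-k-l}\qquad(0\le k\le k_0).
\end{equation}

Fix $u\in W^*$. At most one of the $2^k$ preimages of $u$ under $\mu^k$ violates the $k$-th inequality. If one does, then $\|\mu^k(\theta^*)\|\le2^{1-l}+2^{-l'}<2^{-n}$, which forces $k\ge n$. So the proportion of preimages of $u$ under $\mu^{k_0}$ violating \eqref{eq:backward} is at most $\sum_{k\ge n}2^{-k}\le\frac12$. Hence $|\Gamma|\ge|W^*|/2\asymp2^{-n}$.

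Let $\Gamma'$ be the union of the dyadic intervals of generation $k_0+l'+\Lambda2^n$ that meet $\Gamma$ in positive measure. The spare factor $2$ in \eqref{eq:backward} ensures that if $\theta_{j-k_0}\in\Gamma'$, then \eqref{eq:good} holds and $\theta_{j+l'}\in W$.

Let $N(t)$ be the number of $i<2^n$ with $t_i\in\Gamma'$. Its mean is bounded below. Since $\Gamma'\subset\mu^{-k_0}(I)$ and
\[
  |I\cap\mu^{-i}(I)|\le|I|\,(|I|+2^{1-i}),
\]
the mean of $N^2$ is bounded above. By the Cauchy--Schwarz inequality, the event $\{N>0\}$ has probability at least $1/C$. It depends only on the first $L=2^n+k_0+l'+\Lambda2^n$ digits, and $L\le C(2^n+\log p)$.

The events $\{N(\theta_{k_1+iL})>0\}$, $i\ge0$, are independent. Each one with $k_1+(i+1)L\le p/2$ produces a good time satisfying \eqref{eq:typical}. The probability that all of these fail is at most $Ce^{-p/(CL)}$.

This failure event depends only on the first $p/2$ digits of $\theta$. A dyadic interval of generation at most $p/2$ contains a proportion of $P$ that is at most twice its length. So the estimate transfers to $P$. Summing over $W\in\cW_n$ and over the initial intervals completes the proof.
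\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tips}]
Let $\cH$ have an accessible point $c$ at distance at least $K^2/p^2$ from the three tips. After a rotation we may assume $c\in\cS$. By Lemma~\ref{lem:inaccessible}, some co-root angle $\theta$ of $\cH$ is not typical, and $\theta$ determines $\cH$. By Lemma~\ref{lem:puzzle}, $K2^{n(\theta)}\le Cp$.

The angles with $2^{n(\theta)}>p$ number $O(2^p/p)$, and they occur only if $K\le C$. For the other angles, Lemma~\ref{lem:count} gives the bound
\[
  C\frac{2^p}{p^3}+C2^p\sum_{K2^n\le Cp}2^{-n}\left(e^{-p/(C2^n)}+e^{-p/(C\log p)}\right)
  \le C2^p\left(p^{-1}e^{-K/C}+p^{-3}\right).
\]
This proves Theorem~\ref{thm:tips}. Taking $K=0$ gives the upper bound in Theorem~\ref{thm:main}.
\end{proof}

\end{document}
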